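# Periodic orbits of $x\mapsto kx$ from increasing maps of the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Zakeri classified and counted the periodic orbits of $x\mapsto kx \pmod 1$ that realize a given $q$-cycle. Their proof uses covering maps, Markov chains and the Perron–Frobenius theorem. We give a short proof of their Realization and Counting Theorems by integer arithmetic. The cycle is lifted to an increasing map $F:\mathbb Z\to\mathbb Z$, and the orbit is then
$$x_i=\frac{F^q(i)-i}{q\,(k^q-1)}.$$

## 1. The theorem

Fix integers $q,k\ge 2$ and a $q$-cycle $\sigma$ of $\mathbb Z/q\mathbb Z$. For every $i\in\mathbb Z$ we represent $\sigma(i)$ by an element of $\{1,\dots,q\}$. The following definitions are those of [PZ].

- The *descent number* $d$ is the number of $i\in\{1,\dots,q\}$ with $\sigma(i)>\sigma(i+1)$.
- The *signature* is given by $a_i=1$ if $i$ lies in the cyclic interval $\{\sigma(i),\sigma(i)+1,\dots,\sigma(i+1)-1\}$ of $\mathbb Z/q\mathbb Z$, and $a_i=0$ otherwise.
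- Let $\rho(i)=i+1$. The *combinatorial type* $[\sigma]$ is the set of conjugates $\rho^{j}\sigma\rho^{-j}$. The *symmetry order* $s$ is the number of $j \bmod q$ with $\rho^{j}\sigma\rho^{-j}=\sigma$.
- A *realization* of $\sigma$ is a set $\mathcal O=\{x_1<\dots<x_q\}\subset[0,1)$ with $kx_i\equiv x_{\sigma(i)}\pmod 1$ for all $i$. A realization of $[\sigma]$ is a realization of one of its members.
- The *deployment vector* $\operatorname{dep}(\mathcal O)=(w_1,\dots,w_{k-1})$ is given by $w_j=\#\big(\mathcal O\cap(0,\tfrac{j}{k-1})\big)$.
- A vector $w\in\mathbb Z^{k-1}$ is *admissible* if
  - (i) $0\le w_1\le\dots\le w_{k-1}=q$, and
  - (ii) every $i\in\{1,\dots,q\}$ with $a_i=1$ occurs among the $w_j$.

**Theorem** (Petersen–Zakeri). *Let $k\ge\max\{d,2\}$.*

**(A)** *The map $\mathcal O\mapsto\operatorname{dep}(\mathcal O)$ is a bijection from the realizations of $\sigma$ onto the admissible vectors.*

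**(B)** *The number of realizations of $\sigma$ is $\displaystyle\binom{q+k-d+a_q-1}{q}$.*

**(C)** *The number of realizations of $[\sigma]$ is $\displaystyle\frac{k-1}{s}\binom{q+k-d-1}{q-1}$.*

Part (A) is the Realization Theorem of [PZ], together with the necessity of admissibility. Parts (B) and (C) are the Counting Theorem.

## 2. Previous work and what is new

The case $d=1$, in which $\sigma$ is a rotation, is due to Goldberg [G]. To my knowledge the only proof of the full theorem in the literature is that of [PZ], on which the later account [Z] relies. It obtains the gaps $x_{i+1}-x_i$ as the stationary vector of a Markov chain and then reconstructs the orbit. The cases $k=d$ and $k>d$ are treated separately.

Parts of the theorem are also accessible through base-$k$ digits, in the tradition of Gessel and Reutenauer [GR]. Archer and Elizalde [AE, Lemmas 2.2–2.5 and 3.2] show that the periodic orbits of the $k$-shift realizing $\sigma$ correspond to the ways of cutting the word $\sigma(1)\cdots\sigma(q)$ into $k$ increasing, possibly empty, blocks. Their proof compares words lexicographically and shows separately that the words are primitive. This yields (B), whose binomial coefficient is the riffle-shuffle count of Bayer and Diaconis [BD].

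Digits locate an orbit relative to the points $j/k$, while (A) concerns the fixed points $j/(k-1)$, so (A) needs a further step. For rotations, digit constructions are given by McMullen [M] and Tan [T]. Part (C) is deduced from (B) in [PZ] by summing over conjugates and applying a binomial identity. A parallel computation for shuffles appears in Fulman [F].

**What is new here is the proof**, and with it the closed formula (2) below. It has three ingredients.

1. **One inequality orders the orbit.** The inequality $F^q(i+1)-F^q(i)\ge2$ shows at once that the points are distinct and correctly ordered. It replaces the transition matrices, their regularity and the Perron–Frobenius theorem in [PZ]. It also replaces both the lexicographic and the primitivity arguments of the digit method.
2. **The signature is a carry.** The number $a_i$ is the carry in one addition modulo $q$, namely (3). This replaces the covering maps, windings and fixed point counts of [PZ].
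3. **Types are counted directly.** Part (C) needs no sum over conjugates, no binomial identity, and no invariance of $d$ or of the signature under rotation.

The proof treats all $d$ and $k$ together, takes no limits and quotes no outside result.

Two familiar ideas lie behind it. Formula (2) is a finite form of the classical expression $\lim k^{-n}F^n$ for the semiconjugacy from a circle map of degree $k$ to $x\mapsto kx$; see [S] and [KH, §2.4]. Also, our lift carries the same information as the digits: for a realization, $F(i)=\sigma(i)+q\lfloor kx_i\rfloor$. The simplification comes from treating this information as a map that can be iterated.

## 3. The proof

Throughout, *increasing* means strictly increasing, and $F^n$ is the $n$-th iterate of $F$.

An *unrolled orbit* is an increasing real sequence $(x_i)_{i\in\mathbb Z}$ with
$$x_{i+q}=x_i+1,\qquad kx_i\equiv x_{\sigma(i)}\pmod 1 .$$
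Realizations of $\sigma$ are the same thing as unrolled orbits with $x_0<0\le x_1$.

A *lift* is a map $F:\mathbb Z\to\mathbb Z$ with
$$F(i+q)=F(i)+kq,\qquad F(i)\equiv\sigma(i)\pmod q .$$
Since $\sigma^q$ is the identity, every lift satisfies $F^q(i)=i+qm_i$ for some integers $m_i$.

**Lemma 1.** *The relation*
$$kx_i=x_{F(i)}\qquad(i\in\mathbb Z)\tag{1}$$
*is a bijection between unrolled orbits $x$ and increasing lifts $F$. The unrolled orbit corresponding to $F$ is*
$$x_i=\frac{m_i}{k^q-1}=\frac{F^q(i)-i}{q\,(k^q-1)}.\tag{2}$$

*Proof.* Let $x$ be an unrolled orbit. For each $i$ there is an integer $b$ with $kx_i=x_{\sigma(i)}+b=x_{\sigma(i)+qb}$. Since $x$ is increasing, (1) therefore defines a unique map $F$, and this map is an increasing lift. Iterating (1) gives
$$k^qx_i=x_{F^q(i)}=x_i+m_i,$$
which is (2). Thus $F$ determines $x$.

Conversely, let $F$ be an increasing lift and define $x$ by (2). The following three steps show that $x$ is an unrolled orbit satisfying (1).

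*Step 1.* From $F^q(i+q)=F^q(i)+k^qq$ we get $m_{i+q}=m_i+k^q-1$. Hence $x_{i+q}=x_i+1$.

*Step 2.* From $F^q(F(i))=F(i+qm_i)=F(i)+qkm_i$ we get $m_{F(i)}=km_i$. This is (1). With Step 1 it gives $kx_i\equiv x_{\sigma(i)}\pmod 1$.

*Step 3.* Fix $i$. Since $F(q)-F(0)=kq>q$, some $j$ satisfies $F(j+1)-F(j)\ge2$. This difference depends only on $j \bmod q$, and $\sigma$ is a $q$-cycle, so we may take $j=F^n(i)$ with $0\le n<q$. Then $F^n(i+1)\ge j+1$. An increasing map of $\mathbb Z$ never shortens distances, so
$$F^q(i+1)-F^q(i)\ \ge\ F^{n+1}(i+1)-F^{n+1}(i)\ \ge\ F(j+1)-F(j)\ \ge\ 2 .$$
By (2), $x_{i+1}>x_i$. $\square$

**Lemma 2.** *We have $a_1+\dots+a_q=d-1$. Moreover, $c_i=\lfloor (k-1)x_i\rfloor$ defines a bijection from the unrolled orbits onto the integer sequences $(c_i)_{i\in\mathbb Z}$ satisfying*
$$c_{i+q}=c_i+k-1\qquad\text{and}\qquad c_{i+1}-c_i\ge a_i\qquad\text{for all } i .$$

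*Proof.* Let $\delta_i,g_i\in\{1,\dots,q-1\}$ be the residues modulo $q$ of $\sigma(i)-i$ and of $\sigma(i+1)-\sigma(i)$, respectively. Going forward from $\sigma(i)$, one reaches $i$ after $q-\delta_i$ steps and $\sigma(i+1)$ after $g_i$ steps. So $a_i=1$ exactly when $q-\delta_i<g_i$, that is, when $\delta_i+g_i-1\ge q$. The number $\delta_i+g_i-1$ lies strictly between $0$ and $2q$ and is congruent to $\delta_{i+1}$. Therefore
$$\delta_i+g_i-1=\delta_{i+1}+qa_i.\tag{3}$$
Now $g_i$ equals $\sigma(i+1)-\sigma(i)$, plus $q$ if $i$ is a descent. So $g_1+\dots+g_q=qd$, and summing (3) gives $a_1+\dots+a_q=d-1$.

The lifts are exactly the maps
$$F(i)=i+\delta_i+qc_i,\qquad\text{where } c_i\in\mathbb Z \text{ and } c_{i+q}=c_i+k-1.\tag{4}$$
By (3),
$$F(i+1)-F(i)=g_i+q\,(c_{i+1}-c_i-a_i).\tag{5}$$
Since $0<g_i<q$, the lift is increasing if and only if $c_{i+1}-c_i\ge a_i$ for all $i$.

By Lemma 1, it remains to check that $c_i=\lfloor(k-1)x_i\rfloor$ for the corresponding unrolled orbit. By (4), $i+qc_i<F(i)<i+q(c_i+1)$. Comparing the terms of $x$ with these three indices gives $x_i+c_i<kx_i<x_i+c_i+1$, as required. $\square$

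**Proof of (A).** The condition $x_0<0\le x_1$ means $c_0<0\le c_1$. It makes the constraint $c_1-c_0\ge a_0$ automatic. Since $c_q=c_0+k-1$, Lemma 2 identifies the realizations of $\sigma$ with the integer sequences
$$0\le c_1\le\dots\le c_q\le k-2\tag{6}$$
such that $c_i<c_{i+1}$ whenever $1\le i<q$ and $a_i=1$.

A realization does not contain the fixed point $0$, so its deployment vector is
$$w_j=\#\{1\le i\le q: c_i<j\}.$$
This formula is the usual transposition of partitions, characterized by $c_i<j\iff i\le w_j$. It is a bijection from the sequences (6) onto the vectors satisfying (i), with inverse $c_i=\#\{j:w_j<i\}$. In particular, for $1\le i<q$ we have $c_i<c_{i+1}$ exactly when $i$ occurs in $w$. Since $q$ always occurs in $w$, the remaining condition on $c$ is exactly (ii). $\square$

**Proof of (B).** An admissible vector is a multiset of $k-1$ elements of $\{0,\dots,q\}$ containing the set $\{q\}\cup\{1\le i\le q:a_i=1\}$. This set has $d-a_q$ elements. Removing one copy of each leaves an arbitrary multiset of size $k-d+a_q-1$ on $q+1$ symbols. There are $\binom{q+k-d+a_q-1}{q}$ of these. (If the size is $-1$, there are none, and the binomial coefficient is $0$.) $\square$

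**Proof of (C).** We count the unrolled orbits with $0\le x_1<1$ in two ways.

By Lemma 2, such an orbit amounts to a choice of $c_1\in\{0,\dots,k-2\}$ and of the $q$ nonnegative integers $c_{i+1}-c_i-a_i$, $1\le i\le q$, whose sum must be $(k-1)-(d-1)=k-d$. So the number is
$$(k-1)\binom{q+k-d-1}{q-1}.$$

On the other hand, an unrolled orbit lists in increasing order the preimage in $\mathbb R$ of an orbit of period $q$. Let $\mathcal O$ be any orbit of period $q$, let $\tau$ be the cycle it realizes, and list its preimage as $(y_i)$ with $y_0<0\le y_1$. The increasing listings with $0\le x_1<1$ are $x_i=y_{i+j}$ for $0\le j<q$. Such a listing is an unrolled orbit exactly when $\tau(i+j)\equiv\sigma(i)+j \pmod q$ for all $i$, that is, when $\tau=\rho^j\sigma\rho^{-j}$. This holds for $s$ values of $j$ if $\tau\in[\sigma]$, and for none otherwise. So the number is also $s$ times the number of realizations of $[\sigma]$. $\square$

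The theorem is proved.

## 4. Complements

Nothing in this section is needed for the proof above.

### An example

Take $\sigma=(1\,2\,4\,5\,3)$, $k=4$ and $w=(1,3,5)$. Then $\delta=(1,2,3,1,3)$ and $c=(0,1,1,2,2)$. By (4), $F$ takes the values $2,9,11,15,18$ at $1,\dots,5$, and $F(i+5)=F(i)+20$. Iterating,
$$1\mapsto2\mapsto9\mapsto35\mapsto138\mapsto551,\qquad x_1=\frac{551-1}{5\cdot1023}=\frac{110}{1023}.$$
This agrees with the orbit found by an eigenvector computation in [PZ, Example 7.7].

### The finer statements of [PZ]

The number of fixed points between $x_i$ and $x_{i+1}$ is $n_i=c_{i+1}-c_i$. Prescribe integers $n_i\ge a_i$ with $n_1+\dots+n_q=k-1$. By Lemma 2 only $c_1$ remains to be chosen, and the condition $c_0<0\le c_1$ becomes $0\le c_1<n_q$. So exactly $n_q$ realizations have this fixed point distribution. They are distinguished by the number $c_1$ of fixed points in $(0,x_1)$. Translation by $1/(k-1)$ preserves the set of unrolled orbits and adds $1$ to every $c_i$, so these realizations are rotated copies of one another. This is [PZ, Theorem 7.2].

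If $k=d$, then $n_i=a_i$ is forced. Hence $\sigma$ has exactly $a_q$ realizations, and the rotations by multiples of $1/(d-1)$ act transitively on the $(d-1)/s$ realizations of $[\sigma]$. The stabilizers have order $s$, so each realization is invariant under rotation by $1/s$. These are [PZ, Theorems 6.1, 6.4 and 6.6].

### Unions of orbits

The same argument applies to permutations with several cycles. The definitions of §1 carry over unchanged.

**Proposition.** *Let $k\ge2$, and let $\sigma$ be any permutation of $\mathbb Z/q\mathbb Z$ without fixed points. A vector $w$ is the deployment vector of a realization of $\sigma$ if and only if it is admissible and every cycle of $\sigma$ contains some $j\in\{1,\dots,q\}$ that occurs in $w$ or satisfies $\sigma(j+1)\not\equiv\sigma(j)+1 \pmod q$. The realization is then unique.*

*Proof.* Let $N$ be the order of $\sigma$, and replace $F^q$ and $k^q$ by $F^N$ and $k^N$ in Lemma 1. Only Step 3 is affected. It shows that $x_{i+1}>x_i$ if the cycle of $i$ contains some $j$ with $F(j+1)-F(j)\ge2$. If the cycle contains no such $j$, then $F^n(i+1)=F^n(i)+1$ for all $n\ge 0$, so $x_{i+1}=x_i$. Thus unrolled orbits correspond to those increasing lifts for which every cycle contains such a $j$.

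The computations in Lemma 2 and in the proof of (A) are unchanged. Since $g_j=1$ forces $a_j=0$, equation (5) shows that an increasing lift has $F(j+1)-F(j)\ge2$ exactly when $g_j\ne1$ or $c_{j+1}>c_j$. For $c$ as in (6) and $1\le j\le q$, the last inequality says that $j$ occurs in $w$. $\square$

For $\sigma=\rho^p$ with $0<p<q$, the extra condition says that $w$ meets every residue class modulo $\gcd(p,q)$. This is Goldberg's criterion [G] for rotation sets consisting of several orbits.

## References

Statement numbers in [PZ] and [AE] refer to the arXiv versions.

[AE] K. Archer and S. Elizalde, *Cyclic permutations realized by signed shifts*, J. Comb. 5 (2014), 1–30; arXiv:1304.7790.

[BD] D. Bayer and P. Diaconis, *Trailing the dovetail shuffle to its lair*, Ann. Appl. Probab. 2 (1992), 294–313.

[F] J. Fulman, *Affine shuffles, shuffles with cuts, the Whitehouse module, and patience sorting*, J. Algebra 231 (2000), 614–639; arXiv:math/9910087.

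[G] L. Goldberg, *Fixed points of polynomial maps I: Rotation subsets of the circles*, Ann. Sci. École Norm. Sup. 25 (1992), 679–685.

[GR] I. Gessel and C. Reutenauer, *Counting permutations with given cycle structure and descent set*, J. Combin. Theory Ser. A 64 (1993), 189–215.

[KH] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[M] C. McMullen, *Dynamics on the unit disk: Short geodesics and simple cycles*, Comment. Math. Helv. 85 (2010), 723–749.

[PZ] C. L. Petersen and S. Zakeri, *On combinatorial types of periodic orbits of the map $x\mapsto kx$ (mod $\mathbb Z$)*, Adv. Math. 361 (2020); arXiv:1712.04506.

[S] M. Shub, *Endomorphisms of compact differentiable manifolds*, Amer. J. Math. 91 (1969), 175–199.

[T] Y. E. Tan, *Counting rotational subsets of the circle $\mathbb R/\mathbb Z$ under the angle-multiplying map $t\mapsto dt$*, arXiv:2207.03594.

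[Z] S. Zakeri, *Cyclic permutations: degrees and combinatorial types*, arXiv:1909.03300.
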